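\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\title{\textbf{An Elementary Proof of the Jung--Kim Conjecture on the Centres of Walled Brauer Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Jung--Kim conjecture, first proved by
Hirota: in characteristic zero, and for every value of the parameter,
the centre of a walled Brauer algebra consists of the supersymmetric
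polynomials in its Jucys--Murphy elements. We deform the parameter and
clear the denominators of certain generic central idempotents by an
explicit product. By closing one strand at a time, we show that the
resulting elements span the part of the centre annihilated by arcs.
The conjecture follows by induction. The proof uses only classical
facts about $\mathfrak{gl}_N$ and symmetric groups.
\end{abstract}

\tableofcontents

\section{Introduction}

The walled Brauer algebra $B_{r,s}(\delta)$ goes back to Turaev and
Koike \cite{Tur89,Koi89}. For $s=0$ it is the group algebra of a
symmetric group, and for $\delta=N$ it acts on the mixed tensor powers
of the natural $\mathfrak{gl}_N$-module. Cox, De Visscher, Doty and
Martin determined its blocks and the parameters for which it is
semisimple \cite{CDDM08}. Its decomposition numbers are described by
weight diagrams \cite{CD11}. For integral $\delta$, Brundan and
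Stroppel showed that it is Morita equivalent to a truncation of a
Khovanov arc algebra \cite{BS12}.

Jucys and Murphy identified the centre of the group algebra of a
symmetric group with the symmetric polynomials in the elements now
named after them \cite{Juc74,Mur83}. The analogous question for
$B_{r,s}(\delta)$ was raised in \cite[Remark~2.6]{BS12}, and Sartori
and Stroppel proposed an answer in terms of supersymmetric polynomials
\cite{SS15}. Jung and Kim renormalized the Jucys--Murphy elements,
settled the semisimple case, and stated the general case as
\cite[Conjecture~5.4]{JK20}. Chavli, De Visscher, Parker, Salmon and
Wilson treated $s=1$ \cite{CDPSW24}.

Hirota recently proved the conjecture in full \cite{Hir26}. He
computes the centre of the arc algebra truncation and then follows the
Jucys--Murphy elements through a strongly equivariant Morita
equivalence. This relies on the uniqueness of tensor product
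categorifications, the Brundan--Kleshchev isomorphism and the KLR
action on geometric bimodules. To our knowledge it is the only previous
proof.

This paper gives a proof that works directly with walled Brauer
diagrams. The result is the following, proved as
Theorem~\ref{thm:centre}.

\begin{theorem}\label{thm:intro}
Let $\Bbbk$ be a field of characteristic zero, $\delta\in\Bbbk$ and
$r,s\geq0$. Let $L_1,\ldots,L_{r+s}$ be the Jucys--Murphy elements of
Jung and Kim, recalled in Definition~\ref{def:jm}, and put
\[
 p_k(L)=\sum_{a=1}^rL_a^k+(-1)^{k+1}\sum_{b=1}^sL_{r+b}^k .
\]
Then $Z(B_{r,s}(\delta))=\Bbbk[\,p_k(L)\mid k\geq1\,]$.
\end{theorem}

A polynomial in $x_1,\ldots,x_r,y_1,\ldots,y_s$ is
\emph{supersymmetric} if it is symmetric in each set of variables and,
when $rs>0$, its restriction to $y_1=-x_r$ does not involve $x_r$.
Stembridge proved that in characteristic zero these polynomials form
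the algebra generated by the $p_k(x;y)$ \cite{Ste85}. So the theorem
also says that the centre is the set of supersymmetric polynomials in
the $L_a$.

Here is the argument. Multiplication by a contraction diagram defines a
map $Z(B_{r,s}(\delta))\to Z(B_{r-1,s-1}(\delta))$, and by induction it
is enough to understand its kernel. The kernel is a sum of spaces
$Z_\lambda$, one for each bipartition $\lambda$ of size $(r,s)$.
Replace $\delta$ by $\delta+t$, and let $P_\lambda$ be the generic
central idempotent labelled by $\lambda$. An explicit product shows
that $t^{d(\lambda)}P_\lambda$ is a polynomial in the $p_k(L)$ with
coefficients regular at $t=0$, where $d(\lambda)$ is read from the
weight diagram. Setting $t=0$ gives an element
$z_\lambda\in Z_\lambda$. If $d(\lambda)=0$, it is an idempotent and
spans $Z_\lambda$. Otherwise we find a box whose removal gives a
bipartition $\lambda'$ for which closing a strand defines an
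\emph{injection} $Z_\lambda\to Z_{\lambda'}$. Weyl's dimension formula
shows that this injection sends $z_\lambda$ to a nonzero multiple of
$z_{\lambda'}$. Hence $z_\lambda$ is a basis of $Z_\lambda$. The
injectivity, which is the main point, comes from the one-line
computation \eqref{eq:key}.

Several ingredients come from earlier work. Passing from $(r,s)$ to
$(r-1,s-1)$ is the basic tool of \cite{CDDM08}. The deformation
$\delta+t$ is used by Comes and Wilson \cite{CW12}, and a generic
parameter is used to study the centre in \cite{CDPSW24}. For
interpolation formulas for the generic idempotents, see
\cite{JK20,Gon25}. Computing partial traces by ratios of dimensions is
familiar from Brauer algebras \cite{Wen88,Naz96}. The weight diagrams
are those of \cite{BS12,CD11}, and our choice of box follows the
translation functor arguments there. Our polynomial $Q_I(u)$ is a
relative of the bubble series of \cite{BSW20}, and \eqref{eq:key} is an
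elementary form of the commutation relation in categorical
$\mathfrak{sl}_2$-actions \cite{CR08,BSW20}. Central elements of
cyclotomic KLR algebras are detected by removing strands in
\cite{HMSW26}. Finally, the $z_\lambda$ play the role of the products
of cup variables in \cite{Hir26}. We use no result of that paper. We
recover its formula for the dimension of the centre, but we do not
treat its grading.

Section~\ref{sec:generic} sets up the diagram algebras and computes the
generic idempotents and their partial traces. This material is
essentially known, and we include proofs. Section~\ref{sec:weights}
constructs the elements $z_\lambda$. Section~\ref{sec:conjecture}
proves the injectivity lemma and the theorem, and
Appendix~\ref{sec:example} works out the smallest example.

\section{Walled Brauer algebras}\label{sec:generic}

Fix a field $\Bbbk$ of characteristic zero and $\delta\in\Bbbk$. Put
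\[
 R=\Bbbk[[t]],\qquad K=\Bbbk((t)),\qquad \tau=\delta+t .
\]
We write $\ord$ for the $t$-adic valuation and use a bar for reduction
modulo $t$. Bars on elements are omitted when the ambient algebra is
clear.

\subsection{Diagrams and Jucys--Murphy elements}

A \emph{set of strands of type $(r,s)$} is a set
$I=I^\uparrow\sqcup I^\downarrow$ with $r$ upward and $s$ downward
elements. We write $Ix$ for $I$ with a new strand $x$ added. A
\emph{diagram} on $I$ is a perfect matching of two rows, each a copy of
$I$. An edge between the rows must join strands of the same
orientation. An edge within a row, called an \emph{arc}, must join
strands of opposite orientations.

Let $B_I$ be the $R$-algebra with the diagrams as a basis. They are
multiplied by stacking, and each closed loop is replaced by $\tau$.
Thus $\overline B_I\cong B_{r,s}(\delta)$. We regard $B_I$ as a
subalgebra of $KB_I=K\otimes_RB_I$, and also of $B_{Ix}$ by adding a
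vertical edge.

The diagrams without arcs form the group
$H_I=\mathfrak S(I^\uparrow)\times\mathfrak S(I^\downarrow)$. The
others span an ideal $C_I$, so that $B_I=RH_I\oplus C_I$. Let $s_{ab}$
be the transposition of two strands of the same orientation. For
strands of opposite orientations, let $e_{ab}=e_{ba}$ have an arc $ab$
in each row and vertical edges elsewhere. Any one $e_{ab}$ generates
the ideal $C_I$, and together with $H_I$ it generates $B_I$. If a third
strand $c$ has the orientation of $a$, stacking gives
\begin{equation}\label{eq:relations}
 e_{ab}^2=\tau e_{ab},\qquad
 s_{ac}e_{ab}=e_{bc}e_{ab},\qquad
 e_{ab}s_{ac}=e_{ab}e_{bc}.
\end{equation}
The \emph{partial trace} $\tr_x:B_{Ix}\to B_I$ joins the two vertices
labelled $x$, replacing a closed loop by $\tau$. It is a map of
$B_I$-bimodules.

\begin{definition}\label{def:jm}
Define $J_{I,x}\in B_{Ix}$ by
\[
 J_{I,x}=
 \begin{cases}
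 \sum_{a\in I^\uparrow}s_{ax}-\sum_{b\in I^\downarrow}e_{bx},
   &x\text{ upward},\\[3pt]
 -\tau+\sum_{a\in I^\uparrow}e_{ax}-\sum_{b\in I^\downarrow}s_{bx},
   &x\text{ downward}.
 \end{cases}
\]
Given a total order on $I$, put $J_a=J_{\{b\mid b<a\},a}$, and let
$\epsilon_a$ be $1$ for upward $a$ and $-1$ for downward $a$. For
$I=\{1,\ldots,r+s\}$ with the upward strands first, the
\emph{Jucys--Murphy elements} are $L_a=\epsilon_aJ_a$. At $t=0$ they
are those of \cite[Definition~2.1]{JK20}. Note that
$p_k(L)=\sum_a\epsilon_aJ_a^k$.
\end{definition}

\begin{lemma}\label{lem:diagrams}
Let $x$ be a new upward strand and $y$ a new downward strand, and put
$e=e_{xy}$. The following hold over $R$ and modulo $t$.
\begin{enumerate}
\item[\rm(a)] $J_{I,x}$ and $J_{I,y}$ commute with $B_I$. In
particular, the $J_a$ commute with one another.
\item[\rm(b)] $J_{Ix,y}=J_{I,y}+e$ and $J_{Ix,y}\,e=J_{I,x}\,e$.
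\item[\rm(c)] The map $w\mapsto we$ is injective on $B_{Ix}$, and
$ewe=\tr_x(w)e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both elements in (a) commute with $H_I$. For $e_{ab}\in B_I$, the sum
of their two terms involving $a$ or $b$ is annihilated by $e_{ab}$ on
either side, by \eqref{eq:relations}. The other terms commute with
$e_{ab}$. This proves (a).

The first identity in (b) is the definition. The second follows from
$e^2=\tau e$, $e_{ay}e=s_{ax}e$ and $s_{by}e=e_{bx}e$, for
$a\in I^\uparrow$ and $b\in I^\downarrow$.

For (c), multiplying a diagram of $B_{Ix}$ by $e$ moves one endpoint to
position $y$ in the other row and adds an arc $xy$. No loop is formed,
and distinct diagrams remain distinct. Multiplying by $e$ on both sides
closes the strand $x$.
\end{proof}

\subsection{A central polynomial}

We prove the theorem for all $r+s\leq n$, where $n$ is fixed but
arbitrary. Choose an integer $M>n$, with $M>n+|\delta|$ if
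$\delta\in\mathbb Z$. All sets of strands below have at most $M$
elements.

Let $\Lambda_{r,s}$ be the set of bipartitions $\mu=(\mu^L,\mu^R)$ with
$|\mu^L|=r-k$ and $|\mu^R|=s-k$ for some $k\geq0$. Put
\begin{equation}\label{eq:q}
 q_\mu(u)=\prod_{a=1}^M
 \bigl(u-(\mu^L_a+1-a)\bigr)\bigl(u-(a-\mu^R_a-\tau)\bigr).
\end{equation}
For $I$ of type $(r,s)$, call $\lambda\in\Lambda_{r,s}$ \emph{full} if
$k=0$. In that case let $c_\lambda\in\mathbb QH_I$ be the primitive
central idempotent of the Specht module
$S^{\lambda^L}\boxtimes S^{\lambda^R}$.

\begin{definition}
For a totally ordered set of strands $I$, put
\begin{equation}\label{eq:Q}
 Q_I(u)=q_{(\varnothing,\varnothing)}(u)
 \prod_{a\in I}\left(\frac{u-J_a-1}{u-J_a}\right)^{\epsilon_a}
 \in B_I((u^{-1})).
\end{equation}
Let $A_I$ be the $R$-algebra generated by its coefficients, and
$\overline A_I$ the image of $A_I$ in $\overline B_I$.
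\end{definition}

Take the order used to define the $L_a$, and put $p_0(L)=r-s$. Then
\[
 \log\frac{Q_I(u)}{q_{(\varnothing,\varnothing)}(u)}
 =-\sum_{k\geq1}\frac{u^{-k}}k\sum_{m=0}^{k-1}\binom km p_m(L).
\]
These equations are triangular in the $p_m(L)$, with nonzero rational
diagonal entries. Hence
\begin{equation}\label{eq:A}
 \overline A_I=\Bbbk[\,p_k(L)\mid k\geq1\,].
\end{equation}

We use one fact about symmetric groups \cite{Juc74,OV96}. The Specht
modules have bases indexed by standard tableaux and adapted to the
branching rule, on which $\sum_{b<a}s_{ba}$ acts by the content (column
minus row) of the box containing $a$. Modulo $C_I$, the element $J_a$
is such a Jucys--Murphy element $j_a$ if $a$ is upward, and is
$-\tau-j_a$ if $a$ is downward. Multiplying the factors of \eqref{eq:Q}
along each row of a tableau gives
\begin{equation}\label{eq:QmodC}
 Q_I(u)\equiv\sum_{\lambda\text{ full}}q_\lambda(u)c_\lambda
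 \pmod{C_I}.
\end{equation}

We shall repeatedly consider the following \emph{box removal}: $x$ is
upward, $\lambda$ is full for $Ix$, and $\lambda'$ is obtained by
removing a box of content $i$ from $\lambda^L$. Then $\lambda'$ is full
for $I$, and
\begin{equation}\label{eq:box}
 q_{\lambda'}(u)=\frac{u-i}{u-i-1}\,q_\lambda(u),\qquad
 c_\lambda c_{\lambda'}\neq0,\qquad
 c_\lambda c_{\lambda'}J_{I,x}\equiv i\,c_\lambda c_{\lambda'}
 \pmod{C_{Ix}}.
\end{equation}

\subsection{Mixed tensor space}

For $N>2M$, let $V=\mathbb C^N$ and
$T_I=V^{\otimes I^\uparrow}\otimes(V^*)^{\otimes I^\downarrow}$.
The diagram algebra with parameter $N$ acts on $T_I$ by permutations
and contractions, commuting with $\mathfrak{gl}_N$. The action is
faithful: transposing the dual factors turns the diagrams into the
permutations of $V^{\otimes I}$, which are linearly independent.
Since $\tau$ is transcendental over $\mathbb Q$, an identity between
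diagrams with coefficients in $\mathbb Q(\tau)$ can therefore be
checked on $T_I$ for all large $N$.

Let $V_\mu$ be the simple module with highest weight
\[
 (m_1,\ldots,m_N)
 =(\mu^L_1,\ldots,\mu^L_M,0,\ldots,0,-\mu^R_M,\ldots,-\mu^R_1),
\]
and put $l_j=m_j+1-j$. The first $M$ and last $M$ of the $l_j$ are the
roots of $q_\mu$ at $\tau=N$. The others are $-M,-M-1,\ldots,M+1-N$.
We use three classical facts; see \cite{GW09}.
\begin{itemize}
\item The module $V_\mu\otimes V$, respectively $V_\mu\otimes V^*$, is
the multiplicity-free sum of the simple modules obtained by raising,
respectively lowering, one $l_j$ by $1$ so that the sequence stays
strictly decreasing.
\item The Casimir element $\sum_{j,k}E_{jk}E_{kj}$ acts on $V_\mu$ by
$\sum_jl_j(l_j+N-1)$ plus a constant depending only on $N$.
\item $\dim V_\mu=\prod_{j<k}(l_j-l_k)/(k-j)$.
\end{itemize}

\begin{proposition}\label{prop:generic}
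Let $I$ have type $(r,s)$. There are orthogonal central idempotents
$P_\mu\in KB_I$, for $\mu\in\Lambda_{r,s}$, with sum $1$ and such that
\begin{equation}\label{eq:spectral}
 Q_I(u)=\sum_{\mu\in\Lambda_{r,s}}q_\mu(u)P_\mu .
\end{equation}
They do not depend on the order on $I$. If $\lambda$ is full, then
\begin{equation}\label{eq:full}
 P_\lambda C_I=0,\qquad P_\lambda\equiv c_\lambda\pmod{KC_I}.
\end{equation}
In particular, $Q_I(u)$ is a polynomial in $u$ independent of the
order, and $A_I$ is central in $B_I$.
\end{proposition}

\begin{proof}
By the first fact, $T_I$ is a sum of modules $V_\mu$ with
$\mu\in\Lambda_{r,s}$. Put $\Omega=\sum_{j,k}E_{jk}\otimes E_{kj}$. It
acts as the flip on two equal factors, and as minus the contraction on
$V\otimes V^*$. So $J_{I,x}$ acts as $\Omega$ on $T_I\otimes V$, and as
$-N-\Omega$ on $T_I\otimes V^*$. By the second fact, its eigenvalue is
$l_j$ on the summand where $l_j$ is raised, and $l_j-1$ on the summand
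where $l_j$ is lowered. In both cases the new factor in \eqref{eq:Q}
replaces the root $l_j$ by its new value. By induction, $Q_I(u)$ acts
on the $V_\mu$-isotypic part of $T_I$ by $q_\mu(u)$.

The $q_\mu$ are distinct, so there is an integer $u_0$ for which the
$q_\mu(u_0)\in\mathbb Z[\tau]$ are distinct. Put
\[
 P_\mu=\prod_{\nu\in\Lambda_{r,s}\setminus\{\mu\}}
 \frac{Q_I(u_0)-q_\nu(u_0)}{q_\mu(u_0)-q_\nu(u_0)} .
\]
This makes sense because $Q_I(u)$ is a polynomial in $u$ on every
$T_I$, hence in $B_I$. For large $N$, the element $P_\mu$ acts as the
$V_\mu$-isotypic projection. This proves everything before
\eqref{eq:full}.

If $\lambda$ is full, then $V_\lambda$ does not occur in
$T_{I\setminus\{a,b\}}$, through which $e_{ab}$ factors. Thus
$P_\lambda e_{ab}=0$. The congruence in \eqref{eq:full} follows from
\eqref{eq:QmodC} and the formula for $P_\lambda$.
\end{proof}

\begin{lemma}\label{lem:trace}
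For a box removal as in \eqref{eq:box}, put
$h(u)=q_{\lambda'}(u)/(u-i)$. Then
\[
 \tr_x(P_\lambda c_{\lambda'})=\rho\,P_{\lambda'},\qquad
 \rho=\frac{h(i+1)}{h(i)}\cdot\frac{i+\tau-M}{i+M}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:full}, $P_\lambda c_{\lambda'}=P_\lambda P_{\lambda'}$.
On $T_I\otimes V$, this element projects each copy of
$V_{\lambda'}\otimes V$ onto $V_\lambda$, and it kills
$V_\mu\otimes V$ for $\mu\neq\lambda'$. By Schur's lemma, its partial
trace over $V$ is $P_{\lambda'}$ times
\[
 \frac{\dim V_\lambda}{\dim V_{\lambda'}}
 =\prod_{l\neq i}\frac{i+1-l}{i-l},
\]
where $l$ runs over the coordinates $l_j$ of $\lambda'$. The roots of
$h$ contribute $h(i+1)/h(i)$. The product over the remaining
coordinates telescopes to $(i+N-M)/(i+M)$.
\end{proof}

\section{Weight diagrams and denominators}\label{sec:weights}

\subsection{Weight diagrams}

Attach to a bipartition $\mu$ the two $M$-element subsets
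\[
 X_\mu=\{\mu^L_a+1-a\mid1\leq a\leq M\},\qquad
 Y_\mu=\{a-\mu^R_a-\delta\mid1\leq a\leq M\}
\]
of $\Bbbk$. Then
\begin{equation}\label{eq:roots}
 q_\mu(u)=\prod_{j\in X_\mu}(u-j)\prod_{j\in Y_\mu}(u-j+t).
\end{equation}
In particular, every root of $\bar q_\mu$ has multiplicity at most two.

For $\delta\in\mathbb Z$, the \emph{weight diagram} of $\mu$ gives
$j\in\mathbb Z$ the label $\wedge$, $\vee$, $\times$ or $\circ$,
according as $j$ lies in $X_\mu$ only, in $Y_\mu$ only, in both, or in
neither. Thus $\bar q_\mu$ records exactly the positions of the labels
$\times$ and $\circ$.

\begin{definition}
For $\delta\in\mathbb Z$, the \emph{defect} of $\mu$ is
\[
 d(\mu)=\min_{c\in\mathbb Z}\Bigl(
 \#\{j\leq c\text{ labelled }\vee\}
 +\#\{j>c\text{ labelled }\wedge\}\Bigr).
\]
For $\delta\notin\mathbb Z$, put $d(\mu)=0$.
\end{definition}

For integral $\delta$, the defect depends only on the word in
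$\vee,\wedge$ left after deleting all $\circ$ and $\times$. It is zero
exactly when no $\vee$ precedes a $\wedge$. Inserting an adjacent pair
$\vee\wedge$ into the word raises the defect by one. Indeed, the count
at a cut rises by one if the cut does not separate the new pair, and by
two if it does.

\subsection{Clearing denominators}

\begin{proposition}\label{prop:clear}
If $\lambda$ is full for $I$, then $t^{d(\lambda)}P_\lambda\in A_I$.
\end{proposition}

\begin{proof}
By \eqref{eq:spectral}, a polynomial $f$ over $R$ in the coefficients
of $Q_I$ equals $\sum_\mu f_\mu P_\mu$, where $f_\mu\in R$ is obtained
by substituting $q_\mu$ for $Q_I$. We need such a polynomial whose
value is zero at every $\mu\neq\lambda$ and has valuation $d(\lambda)$
at $\lambda$.

\medskip
\noindent\textbf{Step 1: labels with $\bar q_\mu\neq\bar q_\lambda$.}
For each such $\mu$, choose $j\in\mathbb Z$ with
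$\bar q_\mu(j)\neq\bar q_\lambda(j)$. The element $Q_I(j)-q_\mu(j)$
vanishes at $\mu$ and is a unit at $\lambda$. Let $g$ be the product of
these elements. If $\delta\notin\mathbb Z$, then $X_\mu$ and $Y_\mu$
are the integral and nonintegral roots of $\bar q_\mu$. So $\bar q_\mu$
determines $\mu$, and $g$ is the required element.

\medskip
\noindent\textbf{Step 2: labels with $\bar q_\mu=\bar q_\lambda$.}
Let $\delta\in\mathbb Z$, and choose $c$ attaining the minimum in
$d(\lambda)$. Using the labels of $\lambda$, put
\[
 f=\prod_{\substack{j\leq c\\ j\text{ labelled }\vee}}Q_I(j)
 \prod_{\substack{j>c\\ j\text{ labelled }\wedge}}Q_I(j-t).
\]
By \eqref{eq:roots}, each factor has valuation one at $\lambda$. Hence
$\ord f_\lambda=d(\lambda)$.

Suppose that $\bar q_\mu=\bar q_\lambda$ and $f_\mu\neq0$. The diagrams
of $\mu$ and $\lambda$ have the same $\circ$ and $\times$. Also,
$q_\mu(j)=0$ for $j\in X_\mu$, and $q_\mu(j-t)=0$ for $j\in Y_\mu$. So
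every $\vee$ of $\lambda$ at $j\leq c$, and every $\wedge$ of $\lambda$
at $j>c$, keeps its label in $\mu$. Therefore
\[
 X_\lambda\setminus X_\mu\subseteq(-\infty,c],\qquad
 X_\mu\setminus X_\lambda\subseteq(c,\infty).
\]
These two sets have the same size. If they were nonempty, summing the
elements of $X_\mu$ and of $X_\lambda$ would give
$|\mu^L|>|\lambda^L|$, which is impossible since $\lambda$ is full.
Thus $X_\mu=X_\lambda$, and then $\mu=\lambda$. It follows that $fg$ is
the required element.
\end{proof}

For full $\lambda$, we write $z_\lambda\in\overline A_I$ for the
reduction of $t^{d(\lambda)}P_\lambda$ modulo $t$.

\section{The Jung--Kim conjecture}\label{sec:conjecture}

\subsection{Central elements annihilated by arcs}

For $\lambda$ full for $I$, put
\[
 Z_\lambda=\{z\in Z(\overline B_I)\mid
 z\overline C_I=0,\ zc_\lambda=z\}.
\]
By \eqref{eq:full}, we have $P_\lambda c_\lambda=P_\lambda^2=P_\lambda$
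and so $z_\lambda\in Z_\lambda$.

An element is central if it commutes with $H_I$ and is annihilated by
$\overline C_I$ on both sides. This applies to $zc_\lambda$ whenever
$z$ is central and $z\overline C_I=0$. Consequently
\begin{equation}\label{eq:kernel}
 \{z\in Z(\overline B_I)\mid z\overline C_I=0\}
 =\bigoplus_{\lambda\text{ full}}Z_\lambda .
\end{equation}

\begin{lemma}\label{lem:injective}
For a box removal as in \eqref{eq:box}, the formula
$\pi(z)=\tr_x(zc_{\lambda'})$ defines a linear map
$\pi:Z_\lambda\to Z_{\lambda'}$. If $\pi$ is not injective, then $i+1$
is a double root of $\bar q_\lambda$ and $i$ is not a root.
\end{lemma}

\begin{proof}
Let $z\in Z_\lambda$ and $w=zc_{\lambda'}=zc_\lambda c_{\lambda'}$.
Then $w$ commutes with $H_I$, satisfies $wc_{\lambda'}=w$, and is
annihilated by $\overline C_{Ix}$ on both sides. Since $\tr_x$ is a
bimodule map, $\pi(z)\in Z_{\lambda'}$. By \eqref{eq:QmodC} and
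\eqref{eq:box},
\[
 Q_I(u)w=\bar q_{\lambda'}(u)w,\qquad wJ_{I,x}=iw .
\]

Suppose that $z\neq0$ and $\pi(z)=0$. The nonzero element
$c_\lambda c_{\lambda'}$ generates the simple two-sided ideal
$\Bbbk H_{Ix}c_\lambda$ of $\Bbbk H_{Ix}$. As $z$ is central and
$zc_\lambda\neq0$, it follows that $w\neq0$.

Add a downward strand $y$, and put $e=e_{xy}$ and
$v=we\in\overline B_{Ixy}$. Lemma~\ref{lem:diagrams} gives $v\neq0$ and
\begin{equation}\label{eq:key}
 J_{I,y}v=(J_{Ix,y}-e)we=wJ_{Ix,y}e-ewe=wJ_{I,x}e-\pi(z)e=iv .
\end{equation}
Now let the subalgebra $\overline B_{Iy}$ act on $v$. By \eqref{eq:Q}
with $y$ last, and by \eqref{eq:box},
\[
 Q_{Iy}(u)v=\frac{u-i}{u-i-1}\,\bar q_{\lambda'}(u)\,v=F(u)v,
 \qquad
 F(u)=\left(\frac{u-i}{u-i-1}\right)^2\bar q_\lambda(u).
\]
On the other hand, \eqref{eq:spectral} gives
$\prod_\nu(Q_{Iy}(u)-q_\nu(u))=0$ in $B_{Iy}[u]$, where $\nu$ runs over
the bipartitions for $Iy$. Reducing modulo $t$ and applying this to
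$v$, we find that $F=\bar q_\nu$ for some $\nu$. So $F$ is a polynomial
whose roots have multiplicity at most two. Being a polynomial forces
$(u-i-1)^2$ to divide $\bar q_\lambda$, and the bound on multiplicities
forces $\bar q_\lambda(i)\neq0$.
\end{proof}

\begin{proposition}\label{prop:line}
Let $\lambda$ be full for a set of at most $n$ strands. Then
$z_\lambda\neq0$ and $Z_\lambda=\Bbbk z_\lambda$.
\end{proposition}

\begin{proof}
We use induction on $|\lambda^L|+|\lambda^R|$.

\medskip
\noindent\textbf{Step 1: defect zero.}
If $d(\lambda)=0$, then \eqref{eq:full} gives
$z_\lambda\equiv c_\lambda$ modulo $\overline C_I$, so
$z_\lambda\neq0$. The image of $z\in Z_\lambda$ in $\Bbbk H_I$ is
central and fixed by $c_\lambda$. Hence it is $ac_\lambda$ for some
$a\in\Bbbk$. Since $z$ and $z_\lambda$ both annihilate $\overline C_I$,
\[
 z=zc_\lambda=zz_\lambda=ac_\lambda z_\lambda=az_\lambda .
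\]

\medskip
\noindent\textbf{Step 2: choosing a box.}
Suppose that $d(\lambda)>0$. Then $\delta\in\mathbb Z$, and the diagram
of $\lambda$ has a $\vee$ to the left of a $\wedge$ with only $\circ$
and $\times$ between them. This $\vee$ and its right neighbour read
$\vee\wedge$, $\vee\times$ or $\vee\circ$.

In the last case, reverse the orientations of all strands. This
isomorphism of diagram algebras preserves the ideal of arcs and
exchanges $\lambda^L$ with $\lambda^R$. It matches the spaces
$Z_\lambda$. It also matches the idempotents $P_\lambda$, since
\eqref{eq:full} determines them: two central idempotents $P,P'$
satisfying \eqref{eq:full} have $P=Pc_\lambda=PP'=c_\lambda P'=P'$. The
weight diagram is reflected by $j\mapsto1-\delta-j$, with $\vee$ and
$\wedge$ exchanged. This preserves the defect and turns $\vee\circ$
into $\circ\wedge$.

We may therefore assume that some positions $i,i+1$ read $\vee\wedge$,
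$\vee\times$ or $\circ\wedge$, and that there is a $\vee$ at a position
$\leq i$. The latter gives $i\geq1-\delta-\lambda^R_1>1-M$. Thus
$i+1\in X_\lambda$ is not the least element $1-M$ of $X_\lambda$, and
$i\notin X_\lambda$. This means that $\lambda^L$ has a removable box of
content $i$. Remove it to obtain $\lambda'$, and let $x$ be an upward
strand.

\medskip
\noindent\textbf{Step 3: closing the strand $x$.}
In none of the three cases do the positions $i,i+1$ read $\circ\times$.
By Lemma~\ref{lem:injective}, $\pi:Z_\lambda\to Z_{\lambda'}$ is
injective.

Consider the scalar $\rho$ of Lemma~\ref{lem:trace}. Since $|i|<n$,
both $i+\tau-M$ and $i+M$ are units in $R$. Neither $i$ nor $i+1$ lies
in $X_{\lambda'}\setminus\{i\}$. So for $j\in\{i,i+1\}$, the valuation
of $h(j)$ is $1$ if $j\in Y_\lambda$ and $0$ otherwise. The diagrams of
$\lambda$ and $\lambda'$ differ only at $i,i+1$, where we have
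\[
\begin{array}{c|c|c|c}
 \lambda&\lambda'&d(\lambda')-d(\lambda)&\ord\rho\\ \hline
 \vee\ \wedge&\times\ \circ&-1&-1\\
 \vee\ \times&\times\ \vee&0&0\\
 \circ\ \wedge&\wedge\ \circ&0&0
\end{array}
\]
The last two columns agree. Hence
$\tr_x(t^{d(\lambda)}P_\lambda c_{\lambda'})$ is a unit of $R$ times
$t^{d(\lambda')}P_{\lambda'}$, and $\pi(z_\lambda)$ is a nonzero
multiple of $z_{\lambda'}$. By induction, $z_{\lambda'}$ is a basis of
$Z_{\lambda'}$. Since $\pi$ is injective, $z_\lambda$ is a basis of
$Z_\lambda$.
\end{proof}

\subsection{The centre}

\begin{theorem}\label{thm:centre}
For every field $\Bbbk$ of characteristic zero, every $\delta\in\Bbbk$
and all $r,s\geq0$,
\[
 Z(B_{r,s}(\delta))=\Bbbk[\,p_k(L)\mid k\geq1\,].
\]
\end{theorem}

\begin{proof}
Take $n\geq r+s$. By \eqref{eq:A} and Proposition~\ref{prop:generic},
we must show that the central subalgebra $\overline A_I$ is the whole
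centre. By \eqref{eq:kernel} and Proposition~\ref{prop:line}, it
contains every central element that annihilates $\overline C_I$. If
$rs=0$, then $\overline C_I=0$ and we are done.

Otherwise write the set of strands as $Ixy$, with $x$ upward and $y$
downward, and assume the result for $I$ by induction. Put $e=e_{xy}$.
We claim that $ze\in\overline B_Ie$ for each
$z\in Z(\overline B_{Ixy})$. If $I$ is empty, this is clear. If not, we
have $e=e\sigma e$ for a transposition $\sigma$ of $x$ or $y$ with a
strand of $I$. Then $ze=e(z\sigma)e$ is a combination of diagrams with
the arc $xy$ in both rows, which proves the claim.

By Lemma~\ref{lem:diagrams}(c), there is a unique
$\phi(z)\in\overline B_I$ with $ze=\phi(z)e$. Both $z$ and $e$ commute
with $\overline B_I$, so uniqueness shows that $\phi(z)$ is central and
that
\[
 \phi:Z(\overline B_{Ixy})\longrightarrow Z(\overline B_I)
\]
is an algebra homomorphism. Its kernel consists of the central elements
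annihilating $\overline C_{Ixy}$, so it lies in $\overline A_{Ixy}$.

The elements $J_{I,x}$ and $J_{Ix,y}$ commute and have the same product
with $e$, by Lemma~\ref{lem:diagrams}(a),(b). Their factors in
\eqref{eq:Q} therefore cancel, giving $Q_{Ixy}(u)e=Q_I(u)e$. Hence
$\phi(\overline A_{Ixy})=\overline A_I=Z(\overline B_I)$. The
subalgebra $\overline A_{Ixy}$ contains the kernel of $\phi$ and maps
onto its target, so it equals $Z(\overline B_{Ixy})$.
\end{proof}

\begin{corollary}[{\cite{Hir26}}]
If $p(m)$ is the number of partitions of $m$, then for every $\delta$
\[
 \dim Z(B_{r,s}(\delta))=\sum_{k=0}^{\min(r,s)}p(r-k)\,p(s-k).
\]
\end{corollary}

\begin{proof}
The space \eqref{eq:kernel} has dimension $p(r)p(s)$ by
Proposition~\ref{prop:line}. It is the whole centre if $rs=0$.
Otherwise it is the kernel of the surjection $\phi$ onto
$Z(B_{r-1,s-1}(\delta))$.
\end{proof}

\appendix

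\section{The example $B_{1,1}(\delta)$}\label{sec:example}

Take strands $x,y$ and $e=e_{xy}$, so that $L_1=0$ and $L_2=\tau-e$.
For $\lambda=((1),(1))$ and $\lambda'=(\varnothing,(1))$, we have $i=0$
and
\[
 P_\lambda=1-\tau^{-1}e,\qquad \rho=\tr_x(P_\lambda)=\tau-\tau^{-1}.
\]
If $\delta=0$, the positions $0,1$ read $\vee\wedge$ and
$d(\lambda)=1$. Then $z_\lambda=-e=L_2$ is nilpotent, and
$\pi(z_\lambda)=-1$. This is the first row of the table in
Proposition~\ref{prop:line}.

If $\delta=1$, the positions $0,1$ read $\circ\times$ and
$d(\lambda)=0$. Then $z_\lambda=1-e=L_2$ is idempotent, and
$\pi(z_\lambda)=0$. So the exception in Lemma~\ref{lem:injective} does
occur. Here Step~1 of Proposition~\ref{prop:line} applies instead.

\end{document}
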